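\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mh}{\mathbb{H}}
\newcommand{\Uu}{{\mathcal U}}
\newcommand{\Ff}{{\mathcal F}}
\def\Dim{\noindent\emph{Proof : }}
\def\cvd{\nopagebreak\par\rightline{$_\blacksquare$}}
\def\E#1#2{\langle #1,#2\rangle}
\def\fut{\mathrm{I}^+}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\vt{\vartheta}

\title{Wick rotations in every dimension:\\ trees, quadrics and degenerate ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Which flat spacetimes admit a {\it Wick rotation} of constant curvature along their cosmological time, and which hyperbolic ends arise in this way?

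We prove that the canonical Wick rotation and rescalings, found by Benedetti and Bonsante in dimension $2+1$, work on a flat regular domain of any dimension exactly when its initial singularity is a {\it tree}. If arbitrary Lipschitz rescaling functions are allowed, precisely three more domains in each dimension $\geq4$, up to similarity, admit a Wick rotation of constant curvature. The same list classifies the domains having a conformally flat level of the cosmological time. In dimension $3$ we show that an incompressible {\it degenerate end} supports no Wick rotation directed by the cosmological time, whatever the Lipschitz rescaling functions.
\end{abstract}

\noindent\emph{Keywords: Wick rotation, regular domain, cosmological time, initial singularity, bending, conformally flat metric, degenerate end.}

\section{Introduction}\label{intro}

In dimension $3$, flat, de Sitter and anti de Sitter spacetimes, as well as hyperbolic ends, are encoded by measured geodesic laminations. Benedetti and Bonsante \cite{BB1} explained this by showing that the four metrics are obtained from each other by explicit operations along the cosmological time. They treated the flat regular domains with surjective Gauss map, and in \cite{BB2} all regular domains of dimension $2+1$. They also proposed that the ends of every tame hyperbolic $3$-manifold should arise from such a {\it Wick rotation} (WR), and confirmed this for geometrically finite ends.

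We determine the range of this mechanism, with no restriction on the dimension or on the domain, and without assuming that the rescaling functions depend only on the time. We first fix the terminology.

\paragraph{Regular domains and cosmological time}
Let $h=\E{\cdot}{\cdot}$ be the metric of the Minkowski space $\mr^{n,1}$, $n\geq2$. A {\it regular domain} $\Uu$ is a non-empty open convex set which is the intersection of the futures of its null support hyperplanes, and has at least two of them. Its {\it cosmological time} $T(p)$ is the supremum of the lengths of the past directed causal curves in $\Uu$ starting at $p$. It is realized by a unique segment, ending at a point $r(p)\in\partial\Uu$. The set $\Sigma=r(\Uu)$ is the {\it initial singularity}. It is path connected, and we call it a {\it tree} if it contains no simple closed curve. We write $\Uu(a)=T^{-1}(a)$, $\Uu(>1)=T^{-1}(1,\infty)$, and so on. A {\it slab} is the preimage under $T$ of an open interval.

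\paragraph{Wick rotations and rescalings}
Put $h_\perp=h+\d T^2$.

\begin{defi}{\rm
A {\it Wick rotation} ($\eps=1$) or a {\it rescaling} ($\eps=-1$) of a slab is a metric
\[
g=\alpha\,h_\perp+\eps\beta\,\d T^2 ,
\]
where the {\it rescaling functions} $\alpha,\beta$ are arbitrary positive locally Lipschitz functions on the slab.}
\end{defi}
These are the operations of \cite{BB1} directed by the gradient of $T$, a field which is itself only locally Lipschitz. A metric has {\it constant curvature} if it is locally $\mathrm C^1$-isometric to a model space. It is {\it conformally flat} if it has local $\mathrm C^1$ conformal charts. The {\it canonical} metrics are
\[
g_{\rm H}=\frac{h_\perp}{T^2-1}+\frac{\d T^2}{(T^2-1)^2},\qquad
g_{\rm dS}=\frac{h_\perp}{1-T^2}-\frac{\d T^2}{(1-T^2)^2},
\]
\[
g_{\rm AdS}=\frac{h_\perp}{1+T^2}-\frac{\d T^2}{(1+T^2)^2},
\]
defined on $\Uu(>1)$, $\Uu(<1)$ and $\Uu$ respectively.

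\paragraph{The canonical metrics in every dimension}

\begin{teo}\label{A}
Let $\Uu\subset\mr^{n,1}$ be any regular domain, $n\geq2$. The distributional curvature of $g_{\rm H}$ is locally bounded, and its sectional curvatures lie in $[-T^2,-1]$ almost everywhere. Moreover, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ is a tree.
\item $g_{\rm H}$ is hyperbolic.
\item $g_{\rm dS}$ has constant curvature $1$.
\item $g_{\rm AdS}$ has constant curvature $-1$.
\item Some WR or rescaling of some slab, with $\alpha,\beta$ depending only on $T$, has non-zero constant curvature.
\end{enumerate}
In this case the developing maps of the canonical metrics are $\mathrm C^{1,1}$, and equivariant under the isometry group of $\Uu$.
\end{teo}
For $n=2$ the singularity is always a tree, and we recover the WR-rescaling formulas of \cite{BB1,BB2}.

\paragraph{Arbitrary rescaling functions}
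One could hope to repair the construction, when $\Sigma$ is not a tree, by letting $\alpha$ and $\beta$ vary along the levels. This succeeds in exactly three cases. Let $V\subset\mr^{n,1}$ be a spacelike linear subspace of dimension $n-1$, let $H\in V^\perp$ be zero or future causal, and put
\[
Q_H=\{y+tH\ |\ y\in V,\ t\geq0,\ 2t=|y|^2-\kappa t^2\},\qquad \kappa=-\E HH .
\]
This is a spacelike $(n-1)$-plane, a paraboloid in a null hyperplane, or one sheet of a hyperboloid in a timelike hyperplane. We call $\fut(Q_H)$ and its translates the {\it exceptional domains}. Up to similarity there are three of them.

\begin{teo}\label{B}
Let $\Uu\subset\mr^{n,1}$ be any regular domain, $n\geq3$. The following are equivalent:
\begin{enumerate}
\item Some WR of some slab has constant curvature.
\item Some level $\Uu(a)$ is conformally flat.
\item All the levels are conformally flat.
\item $\Sigma$ is a tree, or $\Uu$ is exceptional.
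\end{enumerate}
\end{teo}

\paragraph{Cocompact case}
Let $M=\mh^n/\Gamma$ be a closed hyperbolic manifold. Every affine deformation of $\Gamma$ preserves a regular domain with surjective Gauss map, and the quotient is a flat spacetime $X\cong M\times\mr$ whose levels are compact \cite{Me,Bo}. The simplest examples come from finite families of disjoint, positively weighted, closed embedded totally geodesic hypersurfaces of $M$. We say that they are {\it of bending type}, and allow the family to be empty. Andersson \cite{An} observed that their levels are conformally flat. He raised the possibility that, for general flat spacetimes of dimension $3+1$, the cosmological time parametrizes flat conformal structures on $M$. The induced metrics do not do so.

\begin{cor}\label{C}
Let $n\geq3$. If $X$ is not of bending type, then none of its levels is conformally flat, and no WR of a slab of $X$ has constant curvature. If $X$ is of bending type, then the three canonical metrics have constant curvature.
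\end{cor}

\paragraph{Ends of hyperbolic $3$-manifolds}
Let $Y$ be a complete, topologically tame hyperbolic $3$-manifold, and let $E$ be an end of $Y$ facing a closed surface of genus at least $2$. We say that $E$ {\it supports a WR} if a neighbourhood of $E$ is isometric to a WR of a slab of some $X$ as above ($n=2$), with $E$ corresponding to one of the two ends of the slab. Spatially compact de Sitter spacetimes of this genus, and the past parts of the anti de Sitter ones, are rescalings of such slabs \cite{Me,Sc,BB2}. So nothing changes if these are also allowed as ending spacetimes.

\begin{teo}\label{D}
Suppose that $E$ supports a WR. Suppose also that $E$ is incompressible, or that $\alpha,\beta$ depend only on $T$. Then the injectivity radius of $Y$ is unbounded on every neighbourhood of $E$. In particular, if $Y$ has no cusps, an incompressible end supports a WR if and only if it is geometrically finite.
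\end{teo}
For example, neither end of the fibre cover of a closed hyperbolic mapping torus supports a WR. So the proposal of \cite{BB1} is false for Wick rotations directed by the cosmological time. We do not treat compressible ends with general rescaling functions, nor Wick rotations directed by other fields.

\paragraph{Methods and earlier work}
The proofs in \cite{BB1,BB2} approximate a lamination by finite ones. We work instead with the bounded $1$-form $\d r$, whose exterior square is the obstruction to constant curvature. Regular domains of any dimension were studied by Barbot \cite{Ba} and Bonsante \cite{Bo}. The latter introduced their geodesic stratifications, and it is known from his work that $\Sigma$ need not be a tree; see Belraouti \cite{Be} for its metric geometry. Bending along closed hypersurfaces is classical \cite{JM}. Lemma \ref{algebra} is the algebra of the Cartan--Schouten theorem on conformally flat hypersurfaces. The map $W$ of Section \ref{arbitrary} is a non-smooth Christoffel transform; for smooth Euclidean hypersurfaces such maps were studied by Dajczer and Vergasta \cite{DV}. In our setting the rank of $\d r$ is only a measurable function, and we control it by the theory of quasiregular maps.

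\section{Flat regular domains}\label{flat}

We use the following facts \cite{Ba,Bo}; see also \cite[Section 3]{BB1}.
\begin{enumerate}
\item $T$ is concave and $\mathrm C^{1,1}$. Its levels are complete spacelike entire graphs. The {\it Gauss map} $N=-\mathrm{grad}\,T:\Uu\to\mh^n$ and the map $r$ are locally Lipschitz, and $p=r(p)+T(p)N(p)$.
\item For $s\in\Sigma$ we have $r^{-1}(s)=s+\mr_+\Ff(s)$, where
\[
\Ff(s)=\{x\in\mh^n\ |\ \E x{q-s}\leq0\ \text{ for all } q\in\overline\Uu\}.
\]
The closed set $\Ff(s)$, called a {\it stratum}, is the convex hull of its ideal points. So it has positive dimension, and it is a complete geodesic if its dimension is $1$.
\end{enumerate}
In particular
\begin{equation}\label{mono}
\E x{s'-s}\leq0\leq\E{x'}{s'-s}\qquad\text{for } x\in\Ff(s),\ x'\in\Ff(s').
\end{equation}

\paragraph{A convex potential}
\begin{lem}\label{potential}
The function $\Psi(q)=\frac12(T(q)^2+\E qq)$ is convex on $\Uu$, with gradient $r$. For $s\in\Sigma$, the function $\Psi_s(q)=\Psi(q)-\E qs+\frac12\E ss$ is non-negative and vanishes exactly on $r^{-1}(s)$.
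\end{lem}
\Dim The gradient is $q-TN=r$. We have $2\Psi_s(q)=T(q)^2+\E{q-s}{q-s}$. If $q\in\fut(s)$, the claim on $\Psi_s$ follows from the definition of $T$ and $r$. Otherwise $q-s$ is not timelike, because $\Uu$ is a future set not containing $s$, and so $\Psi_s(q)>0$. Thus $\Psi$ is a supremum of affine functions.
\cvd

At almost every point, $\d r$ is therefore self-adjoint and kills the directions of the fibre of $r$. Let $P$ be its restriction to $N^\perp$. Then $P\geq0$, and $I-P=T\,\d N\geq0$ because the levels are convex. So the eigenvalues of $P$ satisfy
\[
0=p_1\leq p_2\leq\dots\leq p_n\leq1 .
\]
The same holds almost everywhere on each level. The gradient lines of $T$ give locally bi-Lipschitz identifications of the levels which preserve $r$. Hence condition (b) below can be tested on any one level.

\paragraph{Trees}
A {\it support hyperplane} of a stratum is a hyperplane of $\mh^n$ which meets the stratum and leaves it on one closed side.

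\begin{prop}\label{tree}
The following are equivalent:

{\rm(a)} $\Sigma$ is a tree;

{\rm(b)} $\d r$ has rank at most $1$ almost everywhere;

{\rm(c)} every stratum has dimension at least $n-1$;

{\rm(d)} every stratum contains all its support hyperplanes.
\end{prop}
\Dim Clearly (d)$\Rightarrow$(c)$\Rightarrow$(b).

Suppose that (d) fails. We show that (a) and (b) fail. Let $L$ be a support hyperplane of $\Ff(s)$ not contained in it, and let $x$ be a boundary point of $\Ff(s)\cap L$ in $L$. Let $v_1$ be normal to $L$, and let $v_2\in T_xL$ be normal to a support hyperplane of $\Ff(s)\cap L$ in $L$. Consider the plane $\Pi=p+\mathrm{span}(v_1,v_2)$ through $p=s+x$. Then $p$ is an extreme point of $\Pi\cap r^{-1}(s)$.

Take a closed disc $\Delta\subset\Pi\cap\Uu$ centred at $p$. As $p$ is not in the convex hull of $\partial\Delta\cap r^{-1}(s)$, some affine function $\ell$ vanishes at $p$ and is positive on this compact set. For small $\epsilon>0$, the convex function $f=\Psi_s+\epsilon\ell$ vanishes at $p$ and is positive on $\partial\Delta$. Hence $\d f_q(q-p)>0$ on $\partial\Delta$, and the loop $q\mapsto\d f_q|_\Pi$ winds once around $0$.

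This loop is an affine image of $r|_{\partial\Delta}$, so the Peano continuum $r(\partial\Delta)$ is not contractible. A Peano continuum with no simple closed curve is a dendrite, and dendrites are contractible. So (a) fails. The winding number is the same for all nearby translates $\Delta'$ of $\Delta$, so the Lipschitz map $q\mapsto\d f_q|_\Pi$ sends each $\Delta'$ onto a set with non-empty interior. By the area formula it has rank $2$ on a subset of $\Delta'$ of positive area. By Fubini's theorem (b) fails.

It remains to prove (d)$\Rightarrow$(a). Suppose $\Ff(s)=\mh^n\cap v^\perp$, with $v$ a unit vector. Take $s'\in\Sigma$ and write $s'-s=av+y$ with $y\perp v$. By the first inequality in (\ref{mono}), $y$ is zero or future causal. By the second,
\[
a\E{x'}v\geq-\E{x'}y\geq0\qquad\text{for }x'\in\Ff(s').
\]
In particular $a=0$ forces $s'=s$. Thus the hyperplane $s+v^\perp$ meets $\Sigma$ only at $s$, and the side of it containing $s'$ determines the side of $\Ff(s)$ containing $\Ff(s')$.

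Suppose that $\gamma\subset\Sigma$ is a simple closed curve. By (\ref{mono}) the $n$-dimensional strata of distinct points have disjoint interiors, so there are countably many such points. By (d), $\Ff(s)$ is a hyperplane for all other $s\in\gamma$. If two such hyperplanes $\Ff(s),\Ff(s')$ meet, then (\ref{mono}) shows that both are orthogonal to $s'-s$, so they coincide. If one hyperplane corresponds to three points of $\gamma$, these lie on a line parallel to its normal, and the middle one separates the others in $\Sigma$. Otherwise we have uncountably many disjoint hyperplanes. Three of them cross a common segment, and again the point corresponding to the middle one separates the other two in $\Sigma$. Both cases are impossible, since $\gamma$ minus a point is connected.
\cvd

\section{Structure equations}\label{structure}

\paragraph{Lipschitz metrics}
A {\it Whitney form} is a locally bounded form whose distributional differential is locally bounded. Whitney $0$-forms are the locally Lipschitz functions. Whitney forms are closed under the exterior product and obey the Leibniz rule \cite{Wh}. By Fubini's theorem they restrict to Whitney forms on almost every level of $T$, compatibly with $\d$. We also use the fact that first derivatives of locally integrable functions can be multiplied by Lipschitz functions.

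A locally Lipschitz orthonormal coframe $\theta^A$ has unique locally bounded connection forms, so its curvature forms $\Omega^A_B$ are defined as distributions. The next lemma shows that a metric of constant curvature $k$ has Whitney connection forms and satisfies $\Omega^A_B=k\,\theta^A\wedge\theta_B$. Indeed its coframe differs from the pull-back of a smooth one by a Lipschitz gauge transformation. For Riemannian isometries, results of this kind go back to \cite{CH}.

\begin{lem}\label{regularity}
Let $D$ be a local $\mathrm C^1$-diffeomorphism between locally Lipschitz metrics. If $D$ is an isometry, in any signature, then $D$ is $\mathrm C^{1,1}$. If the metrics are Riemannian and $D$ is conformal, then $D\in W^{2,p}_{\rm loc}$ for all $p<\infty$.
\end{lem}
\Dim In coordinates $A^tG(D)A=cg$, where $A=\d D$, and $c=1$ for an isometry. In the conformal case choose the coordinates so that $g$ is close to the identity. Let primes denote translation by a small vector $y$, and put $f=D'-D$. Then
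\[
\mathrm{sym}\big((A+A')^tG(D)\,\d f\big)=(c'-c)g+O(|y|),
\]
and in particular $|c'-c|\leq C(|\d f|+|y|)$. On a small ball, $(A+A')^tG(D)$ is close to a constant invertible matrix $M$. So the trace-free symmetric part of $\d(Mf)$ is bounded by $\epsilon|\d f|+C|y|$, with $\epsilon$ as small as we wish. For compactly supported vector fields, the $L^p$ norm of this part controls that of the whole differential when $1<p<\infty$ (Korn's inequality). Apply this to $\phi Mf$, with $\phi$ a cut-off function, and absorb the $\epsilon$ term. We get $\|\phi\,\d f\|_p=O(|y|)$, so $D\in W^{2,p}_{\rm loc}$. For an isometry the transformation rule of the Christoffel symbols now holds almost everywhere, and it bounds the second derivatives.
\cvd

\paragraph{The flat frame}
Composing an orthonormal frame of $\mh^n$ with $N$, we obtain a locally Lipschitz orthonormal frame $e_1,\dots,e_n$ of $N^\perp$. Define columns $\nu,\rho,\vt$ and a skew matrix $\omega$ of Whitney forms by
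\[
\d N=\sum\nu^ie_i,\quad \d r=\sum\rho^ie_i,\quad \vt=T\nu+\rho,\quad
\d e_j=\sum\omega^i_je_i+\nu^jN .
\]
The forms $\vt^i=\E{\d p}{e_i}$ are locally Lipschitz, $h_\perp=\sum(\vt^i)^2$, and $\rho=P\vt$. Put $\nabla=\d+\omega\wedge$. From $\d^2=0$ we get
\begin{equation}\label{flatstr}
\nabla\nu=\nabla\rho=0,\qquad \nu^t\wedge\rho=0,\qquad \nabla^2=\d\omega+\omega\wedge\omega=-\nu\wedge\nu^t .
\end{equation}
The same definitions and equations apply on every level.

\paragraph{The rotated frame}
Put $\lambda=\sqrt\alpha$ and $w=\sqrt\beta$. Then $\theta=\lambda\vt$, $\theta^0=w\,\d T$ is an orthonormal coframe for $g$. Write
\[
\d\log\lambda=x^t\vt+x_0\,\d T,\qquad \d w=y^t\vt+y_0\,\d T .
\]
Since $\nabla\vt=\d T\wedge\nu$, the first structure equations
\[
\d\theta=-\tilde\omega\wedge\theta-\psi\wedge\theta^0,\qquad \d\theta^0=\eps\,\psi^t\wedge\theta
\]
are solved by
\begin{equation}\label{conn}
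\tilde\omega=\omega+\chi,\qquad \chi=\vt x^t-x\vt^t,\qquad
\psi=\frac\lambda w(\nu+x_0\vt)-\eps\frac y\lambda\,\d T .
\end{equation}
If $g$ has constant curvature $k$, then $\chi$ and $\psi$ are Whitney forms and
\begin{equation}\label{GC}
\d\tilde\omega+\tilde\omega\wedge\tilde\omega-\eps\,\psi\wedge\psi^t=k\,\theta\wedge\theta^t,\qquad
\d\psi+\tilde\omega\wedge\psi=\eps k\,\theta\wedge\theta^0 .
\end{equation}
All this restricts to almost every level. We call such levels {\it good}. After a homothety of $\Uu$, a given good level is $\Uu(1)$. There $\nu=\vt-\rho$, so
\begin{equation}\label{shape}
\psi=z\vt-q\rho,\qquad q=\lambda/w,
\end{equation}
for some locally bounded function $z$. Since $z\vt$ is a Whitney form, $\d z\wedge\vt^i$ is locally bounded for every $i$. As $n\geq2$, it follows that $z$ is locally Lipschitz.

\section{Canonical WR and rescalings}\label{canonical}

\paragraph{Bending cocycle}
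We use the following theorem of Mardare \cite{Ma}. Let $\Theta$ be a locally bounded matrix-valued $1$-form on a simply connected domain, with $\d\Theta+\Theta\wedge\Theta=0$ as distributions. Then $\d B=B\Theta$, $B(p_0)=I$ has a unique locally Lipschitz solution.

Fix $\delta=\pm1$, and add to $\mr^{n,1}$ an orthogonal vector $e_*$ with $\E{e_*}{e_*}=\delta$.

\begin{prop}\label{develop}
If $\Sigma$ is a tree, there is a $\mathrm C^{1,1}$ isometric immersion $\Phi:\Uu\to\mr^{n,1}\oplus\mr e_*$ with $\E\Phi\Phi=\delta-T^2$, equivariant under the isometries of $\Uu$. Its radial projection $D=\Phi/|\delta-T^2|^{1/2}$ is a developing map for $g_{\rm H}$ and $g_{\rm dS}$ if $\delta=1$, and for $g_{\rm AdS}$ if $\delta=-1$. All the levels of $\Uu$ are conformally flat.
\end{prop}
\Dim Define a $1$-form with values in the skew endomorphisms by
\[
\Theta e_*=\d r,\qquad \Theta v=-\delta\E{\d r}v\,e_*\quad(v\in\mr^{n,1}).
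\]
It is closed, and $\Theta\wedge\Theta=0$ because $\d r$ has rank at most $1$. The solution $B$ given by Mardare's theorem is orthogonal, since $\Theta$ is skew. Put $\Phi(p)=B(p)(p-r(p)+e_*)$. As $p-r=TN$ is orthogonal to $\d r$,
\[
\d\Phi=B(\d r+\d p-\d r)=B\,\d p .
\]
So $\Phi$ is a $\mathrm C^{1,1}$ isometric immersion, and $\E\Phi\Phi=\delta-T^2$.

Write $\Phi=RD$, with $R>0$ and $\E DD=\varsigma=\pm1$. Then $h=\varsigma\,\d R^2+R^2\E{\d D}{\d D}$. Also $\d R^2=T^2\d T^2/R^2$ and $R^2+\varsigma T^2=\varsigma\delta$. Hence
\[
\E{\d D}{\d D}=\frac{h_\perp}{R^2}-\varsigma\delta\,\frac{\d T^2}{R^4},
\]
which gives the three canonical metrics.

Let $\gamma$ be an isometry of $\Uu$, with linear part $\gamma_0$ extended by $\gamma_0e_*=e_*$. Then $\gamma^*\Theta=\gamma_0\Theta\gamma_0^{-1}$, and the uniqueness of $B$ gives $\Phi\circ\gamma=B(\gamma p_0)\gamma_0\Phi$.

Finally, for $\delta=1$ the map $\Phi$ immerses $\Uu(1)$ isometrically in the light cone, so its projectivization is a local conformal diffeomorphism to $S^n$. Homotheties give the other levels.
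\cvd

\paragraph{Curvature of the canonical WR}
Now let $\Uu$ be arbitrary, and let $\alpha,\beta$ depend only on $T$. Put $\d t=w\,\d T$, $a=T\lambda$, $b=\lambda$, and let primes denote derivatives in $t$. Then
\begin{equation}\label{warped}
\theta=a\nu+b\rho,\qquad \tilde\omega=\omega,\qquad \psi=a'\nu+b'\rho .
\end{equation}
For $g_{\rm H}$, after reversing and translating $t$, we have $T=\coth t$, $a=\cosh t$, $b=\sinh t$. By (\ref{flatstr}) the curvature forms are
\[
-\nu\wedge\nu^t-\psi\wedge\psi^t=-\theta\wedge\theta^t-\rho\wedge\rho^t,\qquad
\nabla\psi=-\theta\wedge\d t .
\]
Here $\rho=\sqrt{T^2-1}\,P\theta$. So the curvature operator is diagonal in an eigenbasis of $P$, with sectional curvatures
\begin{equation}\label{sect}
K(e_i,e_j)=-1-(T^2-1)p_ip_j,\qquad K(e_i,N)=-1 .
\end{equation}
This proves the first assertion of Theorem \ref{A}. Proposition \ref{develop} shows that (1) implies (2), (3) and (4), and each of these implies (5). We prove (5)$\Rightarrow$(1) in the next section.

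\section{WR: arbitrary rescaling functions}\label{arbitrary}

In this section $n\geq3$ and $S=\Uu(1)$. All forms are considered on $S$, where $\nabla\vt=0$. For a column $\sigma$ of $1$-forms put
\[
[\sigma]=\vt\wedge\sigma^t+\sigma\wedge\vt^t .
\]

\subsection{A necessary condition}

\begin{lem}\label{algebra}
At each point the map $\sigma\mapsto[\sigma]$ is injective. If $[\sigma]=\rho\wedge\rho^t$, then one of the following holds:

{\rm(i)} $P$ has rank at most $1$, and $\sigma=0$;

{\rm(ii)} $P$ has rank $n-1$, and $\sigma=c(I-2vv^t)\vt$. Here $v$ is a unit vector of $\ker P$, and $2c=p_ip_j>0$ for all distinct $i,j\geq2$.
\end{lem}
\Dim Use an eigenbasis of $P$ and write $\sigma=A\vt$. For distinct $i,j,l$, the coefficient of $\vt^i\wedge\vt^l$ in $[\sigma]^i_j$ is $A_{jl}$, and that of $\vt^i\wedge\vt^j$ is $A_{ii}+A_{jj}$. As $n\geq3$, these determine $A$. If $[\sigma]=\rho\wedge\rho^t$, then $A$ is diagonal and $A_{ii}+A_{jj}=p_ip_j$ for $i\neq j$. Since $p_1=0$, we get $A_{jj}=-A_{11}=:c$ for $j\geq2$. The two cases are $c=0$ and $c>0$.
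\cvd

\begin{prop}\label{necessary}
Suppose that a WR of a slab has constant curvature, or that a level is conformally flat. Then, after a homothety, there is a column $\sigma$ of Whitney $1$-forms on $S$ such that
\begin{equation}\label{key}
[\sigma]=\rho\wedge\rho^t,\qquad \nabla\sigma=0 .
\end{equation}
\end{prop}
\Dim Consider first a WR of curvature $k$, and let $S$ be a good level. Put
\[
\xi=x^t\vt=\d\log\lambda,\qquad m=\nabla x-x\xi+\tfrac12|x|^2\vt .
\]
We have $\d\chi+\omega\wedge\chi+\chi\wedge\omega=-[\nabla x]$ and $\chi\wedge\chi=[x\xi-\frac12|x|^2\vt]$. So the first equation of (\ref{GC}) reads
\begin{equation}\label{gauss}
\nu\wedge\nu^t+[m]+\psi\wedge\psi^t+k\lambda^2\vt\wedge\vt^t=0 .
\end{equation}
By Lemma \ref{algebra}, the coefficients of $m$ are constant linear combinations of those of $[m]$. Hence $\d x$ is locally bounded, $x$ is locally Lipschitz, and $m$ is a Whitney form. Substituting $\nu=\vt-\rho$ and (\ref{shape}) in (\ref{gauss}), we obtain $[\sigma]=\rho\wedge\rho^t$, where
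\[
\sigma=\frac{\sigma_0}{1+q^2},\qquad
\sigma_0=-m+(1+zq)\rho-\tfrac12(1+z^2+k\lambda^2)\vt .
\]

We now compute $\nabla\sigma$. As $\chi\wedge\psi=\vt\wedge x^t\psi$, the second equation of (\ref{GC}) reads
\begin{equation}\label{codazzi}
\zeta\wedge\vt=\d q\wedge\rho,\qquad\text{where }\zeta=\d z-x^t\psi .
\end{equation}
From the definition of $m$ we find $[m]x=\vt\wedge x^t\nabla x+\nabla x\wedge\xi$. So, by (\ref{flatstr}) and (\ref{gauss}),
\[
\nabla m=-(\nu\wedge\nu^t+[m])x=\psi\wedge x^t\psi+k\lambda^2\vt\wedge\xi .
\]
Therefore
\[
\nabla\sigma_0=-\zeta\wedge\psi+z\,\d q\wedge\rho=q\,\zeta\wedge\rho,
\qquad
(1+q^2)\nabla\sigma=q(\zeta\wedge\rho-2\,\d q\wedge\sigma).
\]
In an eigenbasis of $P$, write $\zeta=\sum\zeta_i\vt^i$ and $\d q=\sum q_i\vt^i$. Then (\ref{codazzi}) says that $\zeta_i=p_jq_i$ for all $j\neq i$. In case (i) of Lemma \ref{algebra} we have $p_1=p_2=0$, so $\zeta=0$; also $\sigma=0$, hence $\nabla\sigma=0$. In case (ii) we get $\zeta_i=q_i=0$ for $i\geq2$, and $\zeta_1=p_lq_1$ for every $l\geq2$. For $j\geq2$ choose $l\neq1,j$. Then
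\[
\zeta\wedge\rho^j=p_lp_jq_1\,\vt^1\wedge\vt^j=2\,\d q\wedge\sigma^j ,
\]
while $\zeta\wedge\rho^1$ and $\d q\wedge\sigma^1$ both vanish. So $\nabla\sigma=0$ again.

Suppose now that $S$ is conformally flat. Locally $\lambda^2h|_S$ is the pull-back of the Euclidean metric by a $\mathrm C^1$ chart, and $\lambda\in W^{1,p}_{\rm loc}$ for all finite $p$ by Lemma \ref{regularity}. Equation (\ref{gauss}) holds in the sense of distributions, with $\psi=0$ and $k=0$. It gives $|\d x|\leq C(1+|x|^2)$ locally. By the Sobolev embedding $x$ is locally bounded, hence locally Lipschitz. The above computation now applies with $q=z=k=0$. The local forms $\sigma$ agree on overlaps, by Lemma \ref{algebra}.
\cvd

\subsection{Classification}

\begin{prop}\label{classify}
Suppose that (\ref{key}) has a Whitney solution and that $\Sigma$ is not a tree. Then $\Uu$ is exceptional. Moreover $p_2=\dots=p_n=1/(1+\mu)$ on $S$, where
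\[
\mu=\tfrac12(a_+e^u+a_-e^{-u}),
\]
$a_\pm\geq0$ are constants, and $u:S\to\mr$ is a surjective $\mathrm C^1$ function.
\end{prop}

We need three results on quasiregular maps. Recall that a continuous map $f\in W^{1,n}_{\rm loc}$ from a domain of $\mr^n$ to $\mr^n$ is {\it $K$-quasiregular} if $\|\d f\|^n\leq K\det\d f$ almost everywhere. Assume that $f$ is not constant and $n\geq3$.
\begin{itemize}
\item[(Q1)] We have $\det\d f>0$ almost everywhere \cite[Chapter II]{Ri}.
\item[(Q2)] There is $K_n>1$ such that $f$ is a local homeomorphism if $K\leq K_n$ (Goldstein and Martio--Rickman--V\"ais\"al\"a; see \cite[Chapter VI]{Ri}). Its local inverses are quasiconformal, hence locally H\"older.
\item[(Q3)] If $f$ is almost everywhere conformal with respect to H\"older Riemannian metrics on the source and the target, then it is a local $\mathrm C^1$-diffeomorphism \cite[Theorem 1.2]{JLS}.
\end{itemize}

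\Dim {\it Step 1: regularity.} By Lemma \ref{algebra}, $\sigma=cR\vt$ almost everywhere, with $c\geq0$, $R=I-2vv^t$ and $Pv=0$. By Proposition \ref{tree}, $c>0$ on a set of positive measure. Since $R$ commutes with $P$, we have $\sigma^t\wedge\nu=0$. Together with $\nabla\sigma=0$, this says that the $\mr^{n,1}$-valued form $\sum\sigma^ie_i$ is closed. So there is a locally Lipschitz map
\[
W:S\to\mr^{n,1},\qquad \d W=cR\ \text{ on } TS=N^\perp .
\]
Let $\pi$ be the orthogonal projection onto $N_0^\perp\cong\mr^n$, for some $N_0\in\mh^n$. Put $\overline W=\pi\circ W\circ(\pi|_S)^{-1}$. Then
\[
\det\d\overline W=-c^n,\qquad \|\d\overline W\|\leq c\,|\E N{N_0}| .
\]
Up to a reflection, $\overline W$ is therefore quasiregular on every ball. By (Q1), $c>0$ almost everywhere.

Now fix $p\in S$ and take $N_0=N(p)$. Near $\pi(p)$ the constant $K$ is close to $1$, so by (Q2) $\overline W$ has a H\"older local inverse. At the point $\pi W(p')$ of the target, put the push-forward by $\pi$ of the metric of $N(p')^\perp$. This defines a H\"older metric, for which $\overline W$ is conformal when the source carries the metric of $S$. By (Q3), $\overline W$ is a local $\mathrm C^1$-diffeomorphism. The target metric is then locally Lipschitz, and $\overline W\in W^{2,2}_{\rm loc}$ by Lemma \ref{regularity}.

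Consequently $c$ is everywhere positive, and $c$ and $R$ belong to $\mathrm C^0\cap W^{1,2}_{\rm loc}$. As $S$ is simply connected, we can choose $v$ in the same class.

\smallskip
{\it Step 2: the eigenvalues.} Put $\eta=v^t\vt$ and $\vt_\perp=\vt-v\eta$. The components of $\nabla\sigma=0$ orthogonal and parallel to $v$ are
\[
\d c\wedge\vt_\perp=2c\,\nabla v\wedge\eta,\qquad \d c\wedge\eta+2c\,\d\eta=0 .
\]
Evaluate the first on pairs of vectors of $\ker\eta$, which has dimension at least $2$. We find that $\d c$ vanishes on $\ker\eta$. Then the second gives $\d\eta=0$, so $\eta=\d u$ with $u\in\mathrm C^1$.

Put $J=(2c)^{-1/2}$ and define $J'\in L^2_{\rm loc}$ by $\d J=J'\eta$. The first equation now gives $\nabla v=(J'/J)\vt_\perp+v_1\eta$ for some $v_1\perp v$. Since $0=\d\eta=\nabla v^t\wedge\vt=\eta\wedge v_1^t\vt$, we have $v_1=0$. Hence
\[
\nabla(Jv)=J'\vt .
\]
Apply $\nabla$, and use (\ref{flatstr}) and $v^t\nu=\eta$. We get $J\eta\wedge\nu=\d J'\wedge\vt$. So $J'$ is locally Lipschitz, and in an eigenbasis of $P$
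\[
\big(\d J'-J(1-p_j)\eta\big)\wedge\vt^j=0\qquad(j=1,\dots,n).
\]
The case $j=1$ says that $\d J'$ is a multiple of $\eta$. The others then say that $\d J'=J(1-p_j)\eta$ for each $j\geq2$. Thus $p_2=\dots=p_n$, and their common value is $\sqrt{2c}=1/J$.

Put $\mu=J-1\geq0$ and $\mu'=J'$. Then $\d\mu=\mu'\d u$ and $\d\mu'=\mu\,\d u$, so $\mu\pm\mu'=a_\pm e^{\pm u}$ with $a_\pm$ constant. The map $r|_S$ is now $\mathrm C^1$ of rank $n-1$. Its fibres are therefore complete geodesics tangent to $v$, and $u$ takes all real values on each. Since $\mu\geq0$, we have $a_\pm\geq0$.

\smallskip
{\it Step 3: integration.} Regard $v$ as a vector of $\mr^{n,1}$. The above formulas read
\[
\d p=J\,\d r+v\,\d u,\qquad \d N=\mu\,\d r+v\,\d u,\qquad \d v=\mu'\d r+N\,\d u .
\]
So the null vectors $L_\pm=e^{\mp u}(N\pm v)$ satisfy $\d L_\pm=a_\pm\d r$. Translate $\Uu$ so that $0\in\Sigma$. Then $L_\pm=a_\pm r+b_\pm$, where $b_\pm$ are future null vectors and $\E{b_+}{b_-}=-2$. Integrating $\E{L_\pm}{\d r}=0$ gives
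\begin{equation}\label{quadric}
a_\pm\E ss+2\E{b_\pm}s=0\qquad\text{for }s\in\Sigma .
\end{equation}
Put $V=\{b_+,b_-\}^\perp$ and $H=\frac12(a_-b_++a_+b_-)$, so that $\kappa=a_+a_-$. Equations (\ref{quadric}) say that $s=y+tH$, with $y\in V$ and $2t=\E ss=|y|^2-\kappa t^2$. As $\Sigma$ is connected and contains $0$, it lies in $Q_H$.

Let $g_Q$ be the induced metric of $Q_H$. The map $(r,u)$ is a local isometry from the complete manifold $S$ to $Q_H\times\mr$ with the metric $(1+\mu)^2g_Q+\d u^2$. So it is onto. Hence $\Sigma=Q_H$ and $\Uu=\fut(Q_H)$.
\cvd

\paragraph{Proof of Theorem \ref{B}}
Propositions \ref{necessary} and \ref{classify} show that each of (1) and (2) implies (4), and (3) trivially implies (2). Conversely, (1) and (3) hold for trees by Proposition \ref{develop}, and for exceptional domains by Proposition \ref{exceptional} below.
\cvd

\paragraph{End of the proof of Theorem \ref{A}}
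Assume (5), with curvature $k\neq0$, and suppose that $\Sigma$ is not a tree. By Proposition \ref{tree}, $n\geq3$ and $p_{n-1}p_n>0$ on a set of positive measure in each level. Take a good level where $a,b$ are differentiable, and normalize it to be $S$. By (\ref{warped}), the first equation of (\ref{GC}) says that for $i\neq j$
\[
A(1-p_i)(1-p_j)+B\big((1-p_i)p_j+p_i(1-p_j)\big)+Cp_ip_j=0,
\]
where
\[
A=1+\eps a'^2+ka^2,\qquad B=\eps a'b'+kab,\qquad C=\eps b'^2+kb^2
\]
are constant on $S$. Taking $i=1$ gives $A(1-p_j)+Bp_j=0$ for $j\geq2$.

If $A=0$, it follows that $B=0$, and then $C=0$. If $A\neq0$, then $p_2=\dots=p_n$ is almost everywhere equal to a constant $\bar p>0$. In this case $\sigma=\bar p\rho-\frac12\bar p^2\vt$ solves (\ref{key}). By Proposition \ref{classify} the function $\mu$ is constant, hence zero. So $\bar p=1$, and again $B=C=0$.

Now $0=bB-aC=\eps b'(a'b-ab')=\eps b'b^2/w$. Thus $b'=0$, and $C=0$ gives $k=0$, a contradiction.
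\cvd

\subsection{Cocompact case}

We use a theorem of Zeghib \cite{Ze}: a totally geodesic lamination of codimension one in a closed hyperbolic manifold of dimension at least $3$ consists of finitely many closed leaves.

\paragraph{Proof of Corollary \ref{C}}
If $X$ is of bending type, its strata have dimension at least $n-1$, so Theorem \ref{A} applies.

Conversely, suppose that $X$ has a conformally flat level or a WR of constant curvature. Its universal cover $\Uu$ is not exceptional. Indeed, for $H=0$ the Gauss map is not surjective. For $H\neq0$ the invariant function $p_n=1/(1+\mu)$ is continuous and positive on $S$, with infimum $0$, so $S$ has no compact quotient in $X$. By Theorem \ref{B}, $\Sigma$ is a tree.

By Proposition \ref{tree}(d) and (\ref{mono}), two support hyperplanes of strata are disjoint or equal. So the closure of their family is a $\Gamma$-invariant lamination, and it covers finitely many disjoint closed hypersurfaces of $M$. A point outside this lamination is interior to its stratum. Hence each complementary region lies in a single stratum. If $\Ff(s)$ and $\Ff(s')$ contain adjacent regions, (\ref{mono}) shows that $s'-s$ is a non-negative multiple of the unit normal of their common wall, pointing towards the second region. These multiples are $\Gamma$-invariant. They are the weights from which $X$ is obtained by the construction of \cite{An,Bo} (see \cite[Section 3]{BB1} for $n=2$).
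\cvd

\section{Ends of hyperbolic $3$-manifolds}\label{ends}

We prove Theorem \ref{D}. Here $n=2$, and the universal cover $\Uu$ of $X$ is the domain associated with a measured geodesic lamination on a closed hyperbolic surface \cite{Me}. Along an arc of $\Uu(1)$ transverse to the leaves, $\d r$ is the transverse measure multiplied by the unit normal of the leaves \cite[Section 3]{BB1}.

We recall the structure of such a lamination \cite{CEG}. It is nowhere dense, and it is a finite disjoint union of minimal components. A minimal component which is not a closed geodesic has no atoms and no isolated leaves. Its lift to $\mh^2$ contains two asymptotic sides of some $2$-dimensional stratum.

Let $D$ be a developing map of $g$, with values in $\mh^3\subset\mr^{3,1}$. It is $\mathrm C^{1,1}$ by Lemma \ref{regularity}. A {\it plaque} is a set $s+T\Ff(s)$ in a level, with $\dim\Ff(s)=2$.

\begin{lem}\label{plaque}
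In a good level, $D$ maps each plaque into a totally umbilic surface of $\mh^3$. Under the hypotheses of Theorem \ref{D}, the image of some plaque accumulates at three distinct points of $\partial\mh^3$.
\end{lem}
\Dim Normalize the level to be $S=\Uu(1)$. Let ${\bf n}=\d D(N)/w$ be the unit normal, and put $c=z/\lambda$ and $Z={\bf n}-cD$. These are locally Lipschitz on $S$, and $c$ is invariant under the deck group. By (\ref{shape}),
\begin{equation}\label{sphere}
\d Z=-D\,\d c-w^{-1}\d D(\d r).
\end{equation}
Inside a plaque $\d r=0$, so differentiation gives $\d D\wedge\d c=0$. Hence $c$ and $Z$ are constant on the plaque, and its image lies in the umbilic surface $\{\E\cdot Z=c\}$. For the second assertion we distinguish three cases.

\smallskip
{\it The functions $\alpha,\beta$ depend only on $T$.} Then $D$ is a local homothety from any plaque to its umbilic surface. This surface has negative curvature, so it is equidistant from a plane. The plaque is convex and has at least three ideal points, so the same holds for its image.

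\smallskip
{\it The end is incompressible and all leaves are closed.} The stabilizer of a plaque is a non-abelian free group or a surface group. Its holonomy is discrete and faithful, so it has an infinite limit set. The image of the plaque accumulates on this set.

\smallskip
{\it Some minimal component is not a closed geodesic.} Let $\Lambda\subset S$ be its preimage under $N$. Let $l,l'\subset\Lambda$ be asymptotic sides of a plaque, and let $O$ be the umbilic surface of this plaque. By continuity, invariance and minimality, $c$ is constant on $\Lambda$. It takes the same value on the adjacent plaques, so $\d c=0$ near $\Lambda$. Also $Z$ is constant on each leaf of $\Lambda$, because each leaf is a limit of translates of $l$.

Take leaves $l_j\neq l$ of $\Lambda$ converging to $l$, and let $m_j>0$ be the transverse mass between $l$ and $l_j$. Let $v\in\mr^{2,1}$ be the unit normal of $l$ pointing towards them. Integrate (\ref{sphere}) along a $\mathrm C^1$ family of short transversals from $l$ to $l_j$. For almost every $p\in l$ we obtain
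\[
\lim_{j\to\infty}\frac{Z(l)-Z(l_j)}{m_j}=\frac{\d D_p(v)}{w(p)} .
\]
The left side does not depend on $p$. So the right side is a constant spacelike vector, orthogonal to $D(p)$ and to $Z(l)$. The reflection in its orthogonal hyperplane preserves $O$ and fixes $D(l)$. Hence $D(l)$ is a geodesic of $O$, and likewise $D(l')$.

On the plaque, $g$ is bi-Lipschitz to the hyperbolic metric. So $l$ and $l'$ have infinite length in both directions. The distance to $l$ from a point $p\in l'$ is positive, and tends to $0$ as $p$ goes out along the spike between them. Far out, this distance is realized by a short geodesic orthogonal to $l$, since both sides of the spike are geodesic. It therefore equals the distance in $O$ from $D(p)$ to $D(l)$. In a sphere or in a Euclidean plane, the distance from a geodesic cannot remain positive and tend to $0$ along another geodesic. Thus $O$ is equidistant from a plane, and $D(l),D(l')$ are distinct complete geodesics of $O$. Together they have at least three endpoints.
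\cvd

\paragraph{Proof of Theorem \ref{D}}
Let $\Ff(s)$ be the stratum given by Lemma \ref{plaque}, and let $\Pi$ be the plane through the three ideal points. By compactness, the gradient segments between any two levels of the slab have bounded $g$-length. So $D(s+T\Ff(s))$ accumulates at the same three points for every $T$. For good levels, and then by continuity for all levels, this set lies at a constant signed distance $t(T)$ from $\Pi$.

The gradient lines are $g$-orthogonal to the levels. So those over $\Ff(s)$ are mapped injectively into geodesics normal to $\Pi$. They have infinite length in the direction of $E$, because $Y$ is complete. Hence $|t(T)|\to\infty$ in that direction.

Take a small disc $\Delta$ in the interior of $\Ff(s)$. The union of the gradient lines of the slab over $\Delta$ embeds in $Y$. It is mapped isometrically by $D$ onto the set of points of $\mh^3$ which project to a fixed open disc of $\Pi$, and whose signed distance from $\Pi$ lies in an unbounded interval. At distance $t$ the projection contracts lengths by at least the factor $1/\cosh t$. So this set contains balls of arbitrarily large radius, centred on one gradient line. Thus the injectivity radius is unbounded in every neighbourhood of $E$.

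If $Y$ has no cusps, an end which is not geometrically finite has a neighbourhood contained in the convex core. By Canary's theorem \cite{Ca}, the injectivity radius of a tame hyperbolic $3$-manifold is bounded on its convex core. So $E$ is geometrically finite. Conversely, geometrically finite ends support the canonical WR \cite{BB1,BB2}.
\cvd

\section{Examples}\label{examples}

\paragraph{The exceptional domains}
\begin{prop}\label{exceptional}
Let $n\geq3$. The set $\Uu=\fut(Q_H)$ is a regular domain with initial singularity $Q_H$. Its levels are conformally flat, and $\Uu(>1)$ has a smooth WR of constant curvature $1$.
\end{prop}
\Dim Choose future null vectors $b_\pm\in V^\perp$ with $\E{b_+}{b_-}=-2$, and write $H=\frac12(a_-b_++a_+b_-)$. Then (\ref{quadric}) holds on $Q_H$. So the vectors $L_\pm(s)=a_\pm s+b_\pm$ are null and normal to $Q_H$, and $\E{L_+}{L_-}=-2$. Moreover
\[
\E{L_\pm(s)}{s'-s}=-\tfrac12a_\pm\E{s'-s}{s'-s}\leq0\qquad(s,s'\in Q_H).
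\]
The null hyperplanes $s+L_\pm(s)^\perp$ therefore define a regular domain with $Q_H$ in its boundary. Put $N=\frac12(e^uL_+(s)+e^{-u}L_-(s))$. The hyperplane $s+N^\perp$ supports this domain, so the point $s+TN$ has retraction $s$ and cosmological time $T$. In the coordinates $(s,u,T)$,
\[
h_\perp=T^2(\d u^2+J^2g_Q),\qquad J=\mu(u)+\tau,\quad \tau=1/T,
\]
with $\mu$ as in Proposition \ref{classify}. This metric is complete, so these points fill each level. The first assertion follows. As $g_Q$ has constant curvature $-\kappa$, the levels are conformally flat.

For a positive function $f(u,\tau)$ consider the WR
\[
G=\d u^2+J^2g_Q+f^2\d\tau^2=J^2\Big(g_Q+\frac{\d u^2+f^2\d\tau^2}{J^2}\Big).
\]
A product of space forms of opposite curvatures is conformally flat. So $G$ is conformally flat if the metric $(\d u^2+f^2\d\tau^2)/J^2$ has curvature $\kappa$. Since $\mu''=\mu$ and $\mu^2-\mu'^2=\kappa$, this condition is
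\[
-f_\tau=f^2(Jf_{uu}-\mu'f_u)-\frac{\tau\mu}Jf^3+\frac fJ .
\]
The equation is parabolic for decreasing $\tau$. We prescribe $f=1$ at $\tau=1$. As $0\leq\mu/J\leq1$ and $1/J\leq1/\tau$, the functions $(2-\tau^2)^{-1/2}$ and $1/\tau$ are a subsolution and a supersolution. With these bounds, the standard theory of quasilinear parabolic equations \cite[Chapter V]{LSU} solves the Neumann problem on $|u|\leq j$, $0<\tau\leq1$, with interior estimates independent of $j$. A subsequence converges, as $j\to\infty$, to a smooth positive solution on $\mr\times(0,1)$.

Thus $G$ is conformally flat on the simply connected slab $\Uu(>1)$, and it has a conformal developing map to $S^{n+1}$. The pull-back of the round metric is the required WR.
\cvd

\paragraph{Sharpness of the curvature bounds}
For $n\geq3$ let $\Uu$ be the future of a spacelike $2$-plane. Then $r$ is the orthogonal projection onto this plane, and $p_{n-1}=p_n=1$. By (\ref{sect}), both bounds $-T^2$ and $-1$ in Theorem \ref{A} are attained at every point.

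\paragraph{Crossing hypersurfaces}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq3$, containing two closed embedded totally geodesic hypersurfaces which cross. For $n=3$ one can take a suitable finite cover of the reflection orbifold of the right-angled dodecahedron. Give the hypersurfaces positive weights. At most two of their lifts pass through any point of $\mh^n$, so every cell of the arrangement is the convex hull of its ideal points. The construction of \cite{Bo} gives a spacetime $X$ whose strata are these cells, and its initial singularity contains a parallelogram for each crossing. By Corollary \ref{C}, no level of $X$ is conformally flat, and no slab of $X$ has a WR of constant curvature, however small the weights are.

\end{document}
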